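\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\let\emptyset=\varnothing
\newcommand{\restrict}{\restriction}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\fin}{\textnormal{fin}}
\newcommand{\N}{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{quest}[thm]{Question}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Nearly finitary matroids]{Unbounded defects and base partition for nearly finitary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a nearly finitary matroid that is not $k$-nearly finitary for any~$k$. This solves a problem of Aigner-Horev, Carmesin and Fr\"ohlich on extending Halin's ray theorem to matroids. The same construction shows in ZFC that the Cantor-Bernstein theorem for matroid bases fails, even for two copies of an explicit countable $1$-nearly finitary matroid, which answers two questions of Erde, Gollin, Jo\'o, Knappe and Pitz. We then determine how much of their theorem survives. We characterise the matroids that satisfy it with every partner, and the cardinals $\lambda$ for which it holds for $\lambda$ copies of every matroid. For all families of nearly finitary and nearly cofinitary matroids we prove it up to a finite error in each base, and we find the optimal bound on the total error.
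\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results}
A theorem of Halin~\cite{Halin} says that a graph with $k$ disjoint rays for every $k\in\N$ has infinitely many disjoint rays. Aigner-Horev, Carmesin and Fr\"ohlich~\cite{ACF} proposed a version of this statement for matroids. The \emph{finitarisation} $M^{\fin}$ of a matroid $M$ is the matroid whose circuits are the finite circuits of~$M$. Each base $B$ of $M$ extends to a base $B'$ of $M^{\fin}$, and we call $|B'\setminus B|$ a \emph{defect} of~$M$. The matroid $M$ is
\begin{itemize}
\item \emph{nearly finitary} if all its defects are finite,
\item \emph{$k$-nearly finitary} if all its defects are at most~$k$, and
\item \emph{nearly cofinitary} or \emph{$k$-nearly cofinitary} if its dual has the respective property.
\end{itemize}
The $0$-nearly finitary matroids are the finitary ones. For the algebraic cycle matroid of a graph, the defects are governed by the number of disjoint rays, and Halin's theorem implies that they are bounded as soon as they are all finite.

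\begin{prob}[\cite{ACF}]\label{prob:ACF}
Is every nearly finitary matroid $k$-nearly finitary for some $k\in\N$?
\end{prob}

Tam~\cite{Tam} studied this problem through the set of all defects of a matroid, its \emph{spectrum}. He found nearly finitary matroids with arbitrarily large finite spectra, and a counterexample among independence systems which is not a matroid. Our first result is that the answer is negative, and that the spectrum is subject to no restriction at all.

\begin{thm}\label{thm:spectrum}
Every non-empty subset of $\N$ is the spectrum of a countable matroid. In particular, there is a countable nearly finitary matroid that is not $k$-nearly finitary for any $k\in\N$.
\end{thm}

Nearly finitary matroids are of interest because central theorems on finitary matroids extend to them. The union of two nearly finitary matroids is a matroid~\cite{ACF}, and Jo\'o~\cite{Joo} proved the Matroid Intersection Conjecture for countable matroids that are each nearly finitary or nearly cofinitary. For arbitrary matroids that conjecture has recently been refuted~\cite{OpenAI}. Our other results concern a third theorem of this kind.

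Given matroids $\mathcal M=(M_i\colon i\in K)$ on one ground set $E$, choose a base $B_i$ of each~$M_i$. The chosen bases form a \emph{base packing} if every edge lies in at most one of them, a \emph{base covering} if every edge lies in at least one, and a \emph{base partitioning} if both hold. We say that $\mathcal M$ has the \emph{Cantor-Bernstein property} unless it has a base packing and a base covering but no base partitioning. Erde, Gollin, Jo\'o, Knappe and Pitz proved the following.

\begin{thm}[{\cite[Theorem~1.2]{EGJKP}}]\label{thm:EGJKP}
Every family whose members are each finitary or cofinitary has the Cantor-Bernstein property.
\end{thm}

Under the Continuum Hypothesis they found a family of matroids without this property. They asked whether such a family exists in ZFC~\cite[Question~1.8]{EGJKP}, and whether Theorem~\ref{thm:EGJKP} extends to nearly finitary and nearly cofinitary matroids~\cite[Question~1.7]{EGJKP}. We answer both questions, already in the setting from which their work arose, that of $\lambda$ copies of a single matroid.

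\begin{thm}\label{thm:copies}
The following are equivalent for a cardinal $\lambda\geq2$.
\begin{enumerate}[label=(\roman*)]
\item For every matroid $M$, the family of $\lambda$ copies of $M$ has the Cantor-Bernstein property.
\item The same holds for every countable $1$-nearly finitary matroid~$M$.
\item $\lambda$ is infinite.
\end{enumerate}
\end{thm}

For the finite cycle matroids of graphs, the implication from (iii) to (i) was proved in~\cite{EGJKPtrees}. Our counterexamples for finite $\lambda$ are given by explicit formulas.

The failure is not confined to a few special matroids. If all bases of $M$ are at finite distance from one another, then counting gives the Cantor-Bernstein property for $M$ and any second matroid. Every other matroid is part of a counterexample.

\begin{thm}\label{thm:dichotomy}
The following are equivalent for a matroid $M$ on~$E$.
\begin{enumerate}[label=(\roman*)]
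\item For every matroid $N$ on $E$, the pair $(M,N)$ has the Cantor-Bernstein property.
\item The same holds for every $1$-nearly finitary matroid $N$ on~$E$.
\item Any two bases of $M$ have finite symmetric difference.
\end{enumerate}
\end{thm}

Applying this to the dual of a countable finitary matroid that violates (iii), we obtain the following.

\begin{cor}\label{cor:common}
There are a finitary matroid and a $1$-nearly finitary matroid on a countable set that have no common base, although each has a base that is independent in the other.\qed
\end{cor}

Jo\'o~\cite{Joo} characterised when two countable matroids, each finitary or cofinitary, have a common base, and left open whether the criterion extends to nearly finitary and nearly cofinitary matroids. The criterion is met whenever each matroid has a base that is independent in the other, so Corollary~\ref{cor:common} shows that it does not.

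Finally we prove the correct extension of Theorem~\ref{thm:EGJKP}. The \emph{error} of a family $(B_i\colon i\in K)$ of subsets of $E$ is
\[
\sum_{e\in E}\Bigl|\,|\{i\in K\colon e\in B_i\}|-1\,\Bigr|,
\]
so the families of error $0$ are the partitions of~$E$. Throughout, partitions may have empty classes.

\begin{thm}\label{thm:approx}
Let $\mathcal M=(M_i\colon i\in K)$ be a family of matroids on $E$, each nearly finitary or nearly cofinitary, where $E$ and $K$ have arbitrary cardinality. Suppose that $\mathcal M$ has a base packing and a base covering.
\begin{enumerate}[label=(\alph*)]
\item There is a partition $(X_i\colon i\in K)$ of $E$ in which each $X_i$ differs from a base of $M_i$ in only finitely many edges.
\item If each $M_i$ is $k_i$-nearly finitary or $k_i$-nearly cofinitary and $k:=\sum_{i\in K}k_i$ is finite, then there is a family of bases, one for each $M_i$, with error at most~$k$.
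\end{enumerate}
The bound in (b) is best possible for every~$k$.
\end{thm}

Theorem~\ref{thm:EGJKP}, which we use in the proof, is the case $k=0$.

\subsection{Open questions}
A matroid is \emph{tame} if no circuit meets a cocircuit in an infinite set. The counterexamples in Theorem~\ref{thm:copies} are not tame (Remark~\ref{rem:wild}), and we do not address \cite[Question~1.6]{EGJKP}, which concerns tame matroids.

The finitarisation of the matroids in Theorem~\ref{thm:spectrum} is a transversal matroid. We do not know whether other familiar classes can take its place.

\begin{quest}
Can a nearly finitary matroid have unbounded defects if its finitarisation is the finite cycle matroid of a graph, or is representable over a finite field?
\end{quest}

If each $M_i$ is $k_i$-nearly finitary or $k_i$-nearly cofinitary, then our proof of Theorem~\ref{thm:approx}(a) gives sets $X_i$ that differ from a base in at most $2k_i$ edges.

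\begin{quest}
Can $2k_i$ be replaced by $k_i$, simultaneously for all $i\in K$?
\end{quest}

\subsection{Structure of this paper}
Section~\ref{sec:matroids} fixes notation and lists the standard facts we use. In Section~\ref{sec:prep} we develop the construction behind all our counterexamples, followed by the tools for Theorem~\ref{thm:approx}. The four main theorems are proved in Section~\ref{sec:main}. In Section~\ref{sec:uniform} we combine our construction with a result from~\cite{OpenAI} to obtain a uniform counterexample in ZFC. Nothing else depends on~\cite{OpenAI}.

\subsection{Sketch of the proofs}
Deleting $k$ edges from the bases of a matroid in all possible ways produces the bases of another matroid, a truncation. We let $k$ depend on the base. Bases at finite distance from each other must receive the same~$k$, and in general there are further constraints. These come from the augmentation axiom, which compares an independent set with the independent sets inside its span. If an independent set that is not a base spans only finitely many new edges, however, then all further constraints vanish, and $k$ can be chosen freely on each class of bases modulo finite sets. The key point is that there are \emph{finitary} matroids with this property and with infinitely many such classes, namely infinite versions of the Catalan matroids of~\cite{Ardila,BMN}. An unbounded choice of $k$ solves Problem~\ref{prob:ACF}, and a choice with values $0$ and $1$ suffices to destroy all base partitionings.

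Choosing bases one class at a time goes back to the uniform matroids of Bowler and Geschke~\cite{BG}, on which the counterexample in~\cite{EGJKP} is built. Our matroids are generalised truncations in the sense of Gollin and Jo\'o~\cite{GJ}. These earlier constructions use transfinite recursion under additional set-theoretic hypotheses. Lower limits of counting functions, which describe our bases, also appear in the construction in~\cite{OpenAI}.

For Theorem~\ref{thm:approx} we replace each $M_i$ by a nearby finitary or cofinitary matroid, and apply a version of Theorem~\ref{thm:EGJKP} in which some edges are optional. This proves (a), and it proves (b) with $2k$ in place of~$k$. Augmenting paths then separate the uncovered edges from the edges that are used repeatedly. The defects on the two sides add up to at most $k$, and induction removes the factor~$2$.

\section{Infinite Matroids}\label{sec:matroids}

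We write $\N=\{0,1,2,\dots\}$, and $X\sim Y$ if the symmetric difference of $X$ and $Y$ is finite. Defects, errors and similar sizes are taken in $\N\cup\{\infty\}$.

Following~\cite{BDKPW}, a \emph{matroid} on a set $E$ of \emph{edges} is given by a set $\mathcal I\subseteq\mathcal P(E)$ of \emph{independent} sets such that
\begin{enumerate}[label=(I\arabic*)]
\item $\emptyset\in\mathcal I$;
\item subsets of members of $\mathcal I$ belong to $\mathcal I$;
\item if $B\in\mathcal I$ is maximal and $I\in\mathcal I$ is not, then $I+e\in\mathcal I$ for some $e\in B\setminus I$;
\item if $I\in\mathcal I$ and $I\subseteq X\subseteq E$, then $\{J\in\mathcal I\colon I\subseteq J\subseteq X\}$ has a maximal member.
\end{enumerate}
We use the standard notions of bases, circuits, duals $M^*$, restrictions $M\restrict X$, contractions $M/X$ and the closure operator $\spn_M$. Restriction and contraction are applied to families member by member. A matroid is \emph{finitary} if its circuits are finite, and \emph{cofinitary} if its dual is finitary. Both properties pass to minors. Any non-empty, downward closed system of finite sets with the usual augmentation property defines a finitary matroid, in which a set is independent if all its finite subsets belong to the system.

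If an independent set $I$ is contained in a spanning set $S$, then some base lies between $I$ and~$S$. Hence a family has a base packing if it has disjoint spanning sets, and it has a base covering if it has independent sets with union~$E$.

\begin{fact}[{\cite[Lemma~3.7]{BDKPW}}]\label{fact:base}
If $B$ and $B'$ are bases of a matroid and $B\setminus B'$ is finite, then $|B\setminus B'|=|B'\setminus B|$.
\end{fact}

\begin{fact}[see~\cite{BDKPW}]\label{fact:minor}
Let $M$ be a matroid on $E$ and let $X\subseteq E$.
\begin{enumerate}[label=(\alph*)]
\item If $B$ is a base of $M\restrict X$, then a set $B'\subseteq E\setminus X$ is a base of $M/X$ exactly when $B\cup B'$ is a base of~$M$.
\item We have $\spn_{M\restrict X}(Y)=\spn_M(Y)\cap X$ for $Y\subseteq X$, and $\spn_{M/X}(Y)=\spn_M(X\cup Y)\setminus X$ for $Y\subseteq E\setminus X$.
\item If $X$, $Y$ and $\{e\}$ partition $E$, then $e$ lies in exactly one of $\spn_M(X)$ and $\spn_{M^*}(Y)$.
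\end{enumerate}
\end{fact}

The \emph{corank} $c(I)$ of an independent set $I$ is $|B\setminus I|$, where $B$ is any base containing~$I$. It is well defined by Fact~\ref{fact:base} applied to $M/I$. Clearly
\begin{equation}\label{eq:corank}
c(J)=c(I)+|I\setminus J|\qquad\text{for all }J\subseteq I.
\end{equation}
By Fact~\ref{fact:minor}(a), independent sets with the same span have the same corank. Together with~\eqref{eq:corank}, this shows that enlarging the span cannot increase the corank.

We also need the following consequence of the augmenting path method, which holds for arbitrary matroids.

\begin{lemma}[{\cite[Lemma~3.1]{EGJKP}}]\label{lem:augment}
Let $(M_i\colon i\in K)$ be matroids on $E$, let $I_i$ be independent in $M_i$, with the $I_i$ pairwise disjoint, and let $e\in E\setminus\bigcup_iI_i$. Then one of the following holds.
\begin{enumerate}[label=(\arabic*)]
\item There are pairwise disjoint sets $J_i$ with union $\bigcup_iI_i+e$ such that each $J_i$ is independent and spans $I_i$ in~$M_i$.
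\item There is a set $X\subseteq\bigcup_iI_i$ such that $I_i\cap X$ spans $X+e$ in $M_i$ for every $i\in K$.
\end{enumerate}
\end{lemma}

\section{Preparatory Lemmas}\label{sec:prep}

\subsection{Variable truncations}
Call a matroid $N$ on $E$ \emph{slim} if its bases are infinite and $\spn_N(I)\setminus I$ is finite for every independent set $I$ that is not a base. A \emph{tail function} is a map $f\colon\mathcal P(E)\to\N$ such that $f(X)=f(Y)$ whenever $X\sim Y$. In this subsection, $c$ always denotes corank in~$N$.

\begin{lemma}\label{lem:truncation}
Let $N$ be a slim matroid and let $f$ be a tail function. Then
\[
\mathcal I_f:=\{I\subseteq E\colon I\text{ is independent in }N\text{ and }c(I)\geq f(I)\}
\]
is the set of independent sets of a matroid $N_f$. Its bases are the sets $I\in\mathcal I_f$ with $c(I)=f(I)$.
\end{lemma}

\begin{proof}
Axiom (I1) holds because $c(\emptyset)=\infty$. For (I2), let $J\subseteq I\in\mathcal I_f$. If $I\setminus J$ is infinite, then $c(J)=\infty$ by~\eqref{eq:corank}. Otherwise $f(J)=f(I)\leq c(I)\leq c(J)$. In both cases $J\in\mathcal I_f$.

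For $I\in\mathcal I_f$ and $e\notin I$ we have $f(I+e)=f(I)$, so~\eqref{eq:corank} gives
\begin{equation}\label{eq:add}
I+e\in\mathcal I_f\quad\Longleftrightarrow\quad c(I)>f(I)\ \text{ and }\ e\notin\spn_N(I).
\end{equation}
If $c(I)>f(I)$, then $I$ is not a base of $N$, and so some edge lies outside $\spn_N(I)$. Hence $I$ is maximal in $\mathcal I_f$ if and only if $c(I)=f(I)$.

Suppose that (I3) fails for $I$ and~$B$. Then $c(I)>f(I)$ and $c(B)=f(B)$, and by~\eqref{eq:add} the set $B$ is contained in $F:=\spn_N(I)$. Extend $B$ to a base $B'$ of $N\restrict F$. Since $N$ is slim and $I$ is not a base of $N$, the set $B'\setminus I$ is finite. As $I$ is also a base of $N\restrict F$, Fact~\ref{fact:base} yields $B'\sim I$. Moreover,
\[
f(B)=c(B)=c(B')+|B'\setminus B|=c(I)+|B'\setminus B|.
\]
The left-hand side is finite, so $B\sim B'\sim I$. Thus $f(I)=f(B)\geq c(I)$, a contradiction.

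For (I4), let $I\in\mathcal I_f$ and $I\subseteq X$, and extend $I$ to a base $J$ of $N\restrict X$. If $J\in\mathcal I_f$, then $J$ is the required maximal set. Otherwise $t:=f(J)-c(J)$ is a positive integer. We claim that $|J\setminus I|\geq t$. This is clear if $J\setminus I$ is infinite, and if it is finite then
\[
f(J)=f(I)\leq c(I)=c(J)+|J\setminus I|.
\]
So we may delete $t$ edges of $J\setminus I$ from~$J$. The resulting set $B$ satisfies $I\subseteq B\subseteq X$ and $c(B)=f(J)=f(B)$, and is therefore maximal even in~$\mathcal I_f$.
\end{proof}

\begin{lemma}\label{lem:defects}
Let $N$ be slim and let $f$ be a tail function. Every base of $N$ contains a base of~$N_f$. If $N$ is finitary, then $(N_f)^{\fin}=N$ and the spectrum of $N_f$ is
\[
\{f(B)\colon B\text{ is a base of }N\}.
\]
\end{lemma}

\begin{proof}
A base $B$ of $N$ is infinite, and deleting $f(B)$ of its edges gives a base of~$N_f$. Conversely, if a base $I$ of $N_f$ is contained in $B$, then $|B\setminus I|=c(I)=f(I)$ is finite, and hence equal to $f(B)$. Finite independent sets of $N$ have infinite corank, so $N$ and $N_f$ have the same finite independent sets. The assertions follow.
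\end{proof}

\subsection{Infinite Catalan matroids}
Fix an integer $\lambda\geq2$ and let $E$ be the set of positive integers. For $n\in\N$ and $X\subseteq E$ put
\[
E_n:=\{x\in E\colon x<\lambda n\}\qquad\text{and}\qquad\sigma_n(X):=n-|X\cap E_n|.
\]
Note that $\sigma_0(X)=0$, and that $|E_n|=\lambda n-1$ for $n\geq1$.

\begin{lemma}\label{lem:catalan}
The sets $I\subseteq E$ with $\sigma_n(I)\geq0$ for all $n$ are the independent sets of a slim finitary matroid $C_\lambda$. Its corank function is
\[
c(I)=\liminf_{n\to\infty}\sigma_n(I).
\]
\end{lemma}

\begin{proof}
Call these sets independent. The empty set is independent, and a set is independent if and only if all its finite subsets are. Let $I$ be independent and let $e\notin I$. If $\sigma_n(I)=0$ for infinitely many $n$, then $I+e$ is dependent. Otherwise there is a largest $m$ with $\sigma_m(I)=0$, and
\begin{equation}\label{eq:catalan}
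I+e\text{ is independent}\quad\Longleftrightarrow\quad e\notin E_m.
\end{equation}

The second case applies whenever $I$ is finite. If $J$ is then a larger finite independent set, we have $|J\cap E_m|\leq m=|I\cap E_m|$, so $J$ has an edge outside $I\cup E_m$. By~\eqref{eq:catalan} this edge can be added to~$I$. Hence $C_\lambda$ is a finitary matroid.

Since $\lambda\geq2$, every independent set has infinite complement. By~\eqref{eq:catalan}, the bases are therefore exactly the independent sets $B$ with $\sigma_n(B)=0$ for infinitely many~$n$. They are infinite. Any other independent set $I$ has span $I\cup E_m$, with $m$ as above, so $C_\lambda$ is slim. Finally, if $B$ is a base containing $I$, then
\[
\sigma_n(I)=\sigma_n(B)+|(B\setminus I)\cap E_n|.
\]
The first summand has lower limit $0$, and the second increases to $|B\setminus I|$.
\end{proof}

\subsection{Companions}
We turn to the tools for Theorem~\ref{thm:approx}. Let $L$ and $U$ be matroids on~$E$. Recall that $L$ is a \emph{quotient} of $U$ if $\spn_U(X)\subseteq\spn_L(X)$ for all $X\subseteq E$. In this case sets that are independent in $L$ are independent in $U$, and sets that are spanning in $U$ are spanning in~$L$. So every base of $L$ extends to a base of $U$, and every base of $U$ contains a base of~$L$. A \emph{gap} between $L$ and $U$ is a value $|B'\setminus B|$, where $B\subseteq B'$ are bases of $L$ and $U$ respectively.

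We call $N$ a \emph{companion} of $M$ if all gaps between them are finite and either
\begin{itemize}
\item $N$ is finitary and $M$ is a quotient of $N$, or
\item $N$ is cofinitary and $N$ is a quotient of $M$.
\end{itemize}
We write $d(M,N)\in\N\cup\{\infty\}$ for the supremum of the gaps.

\begin{obs}\label{obs:companion}
Every nearly finitary or nearly cofinitary matroid $M$ has a companion~$N$. If $M$ is $k$-nearly finitary or $k$-nearly cofinitary, then $N$ can be chosen with $d(M,N)\leq k$.
\end{obs}

\begin{proof}
Every circuit of $M^{\fin}$ is a circuit of $M$. So $M$ is a quotient of $M^{\fin}$, and the gaps are the defects of~$M$. If $L$ is a quotient of $U$, then $U^*$ is a quotient of $L^*$ by Fact~\ref{fact:minor}(c), and taking complements shows that the gaps are the same. Hence we may take $M^{\fin}$ in the first case and $((M^*)^{\fin})^*$ in the second.
\end{proof}

The point of working with companions is that they behave well under minors.

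\begin{lemma}\label{lem:additive}
Let $N$ be a companion of $M$ and let $Y\subseteq E$. Then $N\restrict Y$ and $N/Y$ are companions of $M\restrict Y$ and $M/Y$ respectively, and
\[
d(M\restrict Y,N\restrict Y)+d(M/Y,N/Y)\leq d(M,N).
\]
\end{lemma}

\begin{proof}
By Fact~\ref{fact:minor}(b), the quotient relation passes to restrictions and contractions. In particular, each of the two pairs of minors has at least one gap. By Fact~\ref{fact:minor}(a), the sum of a gap between the restrictions and a gap between the contractions is a gap between $M$ and~$N$.
\end{proof}

\subsection{The main lemmas}
First we allow optional edges in Theorem~\ref{thm:EGJKP}.

\begin{lemma}\label{lem:sandwich}
Let $(N_i\colon i\in K)$ be matroids on $E$, each finitary or cofinitary, that have a base packing. Let $A=\bigcup_{i\in K}I_i$, where $I_i$ is independent in~$N_i$. Then there is a base packing whose union contains~$A$.
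\end{lemma}

\begin{proof}
Let $H$ be a set of $\kappa$ new edges, where $\kappa\geq|E|$ is an infinite cardinal, and add them to each $N_i$ as loops. Enlarge the family by $\kappa$ copies of the finitary matroid on $E\cup H$ whose bases are the one-element subsets of $(E\setminus A)\cup H$.

The new members have disjoint bases inside $H$, so the enlarged family has a base packing. They can also cover $(E\setminus A)\cup H$, while the old members can cover $A$, so it has a base covering. Theorem~\ref{thm:EGJKP} gives a base partitioning. The edges in $A$ are loops of the new members, and hence lie in the bases chosen for the~$N_i$.
\end{proof}

\begin{lemma}\label{lem:near}
Suppose that $(M_i\colon i\in K)$ has a base packing and a base covering, and that each $M_i$ has a companion~$N_i$. Then there are a partition $(X_i\colon i\in K)$ of $E$ and bases $B_i$ of $M_i$ such that, for each $i$, the sets $X_i\setminus B_i$ and $B_i\setminus X_i$ are finite and each has size at most $d(M_i,N_i)$.
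\end{lemma}

\begin{proof}
Let $(P_i\colon i\in K)$ be a base packing and $(R_i\colon i\in K)$ a base covering. Let $F$ be the set of those $i$ for which $N_i$ is finitary and $M_i$ is a quotient of~$N_i$. Choose bases $P_i'$ and $R_i'$ of $N_i$ such that
\[
P_i'\supseteq P_i,\quad R_i'\supseteq R_i\quad\text{if }i\in F,
\qquad\quad
P_i'\subseteq P_i,\quad R_i'\subseteq R_i\quad\text{if }i\notin F.
\]
The sets $D_i:=P_i'\setminus P_i$ and $A_i:=R_i\setminus R_i'$ are finite and have size at most $d(M_i,N_i)$. Moreover, $A_i=\emptyset$ for $i\in F$ and $D_i=\emptyset$ for $i\notin F$.

For each $i\in F$ and $e\in D_i$, add a new edge $(e,i)$ which is parallel to $e$ in $N_i$ and is a loop in every other~$N_j$. The resulting matroids $N_i^+$ are still finitary or cofinitary. They have a base packing, consisting of $P_i\cup(D_i\times\{i\})$ for $i\in F$ and $P_i'$ for $i\notin F$. By Lemma~\ref{lem:sandwich} they have a base packing $(Q_i\colon i\in K)$ whose union contains $\bigcup_iR_i'$. Every edge of $E$ that it misses lies in some~$A_i$. Assigning each missed edge to one such $i$, we obtain a partition $(X_i\colon i\in K)$ of $E$ with
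\[
Q_i\cap E\subseteq X_i\subseteq(Q_i\cap E)\cup A_i.
\]

Let $i\in F$. Replacing each new edge $(e,i)\in Q_i$ by $e$ gives a base $Q_i'$ of $N_i$ with $X_i\subseteq Q_i'\subseteq X_i\cup D_i$. Choose a base $B_i\subseteq Q_i'$ of~$M_i$. Then $B_i\setminus X_i\subseteq D_i$, and $X_i\setminus B_i$ is contained in $Q_i'\setminus B_i$, whose size is a gap.

Let $i\notin F$. Now $Q_i$ is a base of $N_i$, and we choose a base $B_i\supseteq Q_i$ of~$M_i$. Then $X_i\setminus B_i\subseteq A_i$, and $B_i\setminus X_i$ is contained in $B_i\setminus Q_i$, whose size is a gap.
\end{proof}

\begin{lemma}\label{lem:sharp}
Suppose that $\mathcal M=(M_i\colon i\in K)$ has a base packing and a base covering, that each $M_i$ has a companion $N_i$, and that $d:=\sum_{i\in K}d(M_i,N_i)$ is finite. Then $\mathcal M$ has a family of bases with error at most~$d$.
\end{lemma}

\begin{proof}
We use induction on~$d$. For $d=0$, Lemma~\ref{lem:near} gives a base partitioning. Let $d>0$, and consider the families $(I_i\colon i\in K)$ of pairwise disjoint sets such that
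\begin{itemize}
\item $I_i$ is independent in $M_i$,
\item the coranks of the $I_i$ in the $M_i$ sum to at most $d$, and
\item at most $d$ edges are uncovered, that is, lie outside $\bigcup_iI_i$.
\end{itemize}
The sets $X_i\cap B_i$ from Lemma~\ref{lem:near} form such a family. Choose one with as few uncovered edges as possible.

Apply Lemma~\ref{lem:augment} to an uncovered edge~$e$. Outcome (1) would cover one more edge without increasing any corank, so outcome (2) holds with some set~$X_e$. Let $Y$ be the union of the sets $X_e+e$ over all uncovered edges~$e$. Then $I_i\cap Y$ is a base of $M_i\restrict Y$ for every $i$, and hence
\begin{equation}\label{eq:inside}
\mathcal M\restrict Y\text{ has a base packing with error at most }d.
\end{equation}
The sets $I_i\setminus Y$ partition $E\setminus Y$. By Fact~\ref{fact:minor}(a), the set $I_i\setminus Y$ is independent in $M_i/Y$, and its corank there equals that of $I_i$ in~$M_i$. Extending these sets to bases, we see that
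\begin{equation}\label{eq:outside}
\mathcal M/Y\text{ has a base covering with error at most }d.
\end{equation}

A base covering of $\mathcal M$ induces independent sets of $\mathcal M\restrict Y$ that cover~$Y$. A base packing of $\mathcal M$ induces disjoint spanning sets of $\mathcal M/Y$. So each of these two families has both a base packing and a base covering. By Lemma~\ref{lem:additive} they satisfy the hypotheses of the present lemma, with parameters $d'$ and $d''$ respectively such that $d'+d''\leq d$.

By Fact~\ref{fact:minor}(a), a family of bases of $\mathcal M\restrict Y$ and a family of bases of $\mathcal M/Y$ combine to a family of bases of $\mathcal M$, and their errors add. If $d'=0$, we combine a base partitioning of $\mathcal M\restrict Y$ with~\eqref{eq:outside}. If $d''=0$, we combine~\eqref{eq:inside} with a base partitioning of $\mathcal M/Y$. Otherwise $d'$ and $d''$ are both smaller than $d$, and the induction hypothesis gives total error at most $d'+d''\leq d$.
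\end{proof}

\section{Proofs of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Let $S=\{s_j\colon j\in\N\}$ be a non-empty subset of $\N$, listed with repetitions if necessary. We work in~$C_2$. For $j\in\N$ put
\[
B_j:=\{1\}\cup\{2n\colon n\geq1,\ (j+1)\mid n\}\cup\{2n+1\colon n\geq1,\ (j+1)\nmid n\}.
\]
Then $\sigma_n(B_j)=0$ for all $n$, so $B_j$ is a base. For $j<j'$, infinitely many multiples of $j+1$ are not multiples of $j'+1$, so $B_j\not\sim B_{j'}$. Hence
\[
f(X):=\begin{cases}s_j&\text{if }X\sim B_j,\\ s_0&\text{if }X\not\sim B_j\text{ for all }j\in\N\end{cases}
\]
is a well-defined tail function. By Lemmas~\ref{lem:truncation}, \ref{lem:defects} and~\ref{lem:catalan}, $(C_2)_f$ is a matroid with spectrum~$S$. Taking $S=\N$ gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:copies}]
Clearly (i) implies (ii). To see that (ii) implies (iii), let $\lambda\geq2$ be finite. We work in $C_\lambda$ and put
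\[
f(X):=\begin{cases}0&\text{if the sequence }(\sigma_n(X)\colon n\in\N)\text{ is eventually constant},\\ 1&\text{otherwise}.\end{cases}
\]
A finite change of $X$ shifts all but finitely many terms of this sequence by the same amount, so $f$ is a tail function. By Lemma~\ref{lem:defects}, the matroid $M:=(C_\lambda)_f$ is $1$-nearly finitary. Its bases are the sets $B$ for which the sequence $(\sigma_n(B))$ is non-negative and either
\begin{enumerate}[label=(B\arabic*)]
\item is eventually $0$, or
\item has lower limit $1$ and is not eventually constant.
\end{enumerate}

For $1\leq i<\lambda$ let $R_i$ be the set of positive integers congruent to $i$ modulo $\lambda$, and let $R_0:=\{1\}\cup\{\lambda,2\lambda,\dots\}$. Then $\sigma_n(R_i)=0$ for all $n$ and~$i$. So $(R_i\colon i<\lambda)$ is a base covering for $\lambda$ copies of~$M$.

For a base packing, let $P_i:=R_i$ for $2\leq i<\lambda$, and split $R_0\cup R_1$ into
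\[
P_0:=\{1\}\cup\bigcup_{t\geq2\text{ even}}\{\lambda t,\lambda t+1\}
\qquad\text{and}\qquad
P_1:=\bigcup_{t\geq1\text{ odd}}\{\lambda t,\lambda t+1\}.
\]
For $n\geq1$, the pair $(\sigma_n(P_0),\sigma_n(P_1))$ equals $(0,1)$ if $n$ is odd and $(1,0)$ if $n$ is even. Thus the $P_i$ are disjoint bases of $C_\lambda$. By Lemma~\ref{lem:defects}, each contains a base of~$M$.

Now suppose that $(B_i\colon i<\lambda)$ is a partition of the ground set into bases of~$M$. For every $n\geq1$ we have
\[
\sum_{i<\lambda}\sigma_n(B_i)=\lambda n-|E_n|=1.
\]
So the $B_i$ cannot all satisfy (B1), and one of the $\lambda$ sequences is not eventually constant. Since their sum is constant, the same is true of a second one. Two of the bases therefore satisfy (B2), and the sum is at least $2$ for all large~$n$. This contradiction shows that (ii) fails.

Finally we show that (iii) implies (i). Let $\lambda$ be infinite, and let $M$ be any matroid such that $\lambda$ copies of $M$ have a base packing and a base covering. Index the packing as $(P_{\alpha,n}\colon\alpha<\lambda,\ n\in\N)$. Using the covering, partition the set of edges missed by the packing into independent sets $I_{\alpha,0}$ for $\alpha<\lambda$. Given the independent set $I_{\alpha,n}$, choose a base $B_{\alpha,n}$ with
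\[
I_{\alpha,n}\subseteq B_{\alpha,n}\subseteq I_{\alpha,n}\cup P_{\alpha,n},
\]
and let $I_{\alpha,n+1}$ be the independent set $P_{\alpha,n}\setminus B_{\alpha,n}$. An edge of $I_{\alpha,0}$ lies in $B_{\alpha,0}$ only. An edge of $P_{\alpha,n}$ lies in exactly one of $B_{\alpha,n}$ and $B_{\alpha,n+1}$, and in no other chosen base. So we have partitioned the ground set into $\lambda$ bases.
\end{proof}

\begin{rem}\label{rem:wild}
In the matroid $M=(C_\lambda)_f$ above, $P_0$ is a circuit, since deleting any one of its edges leaves a base. By~\eqref{eq:add}, the set $R_1\setminus\{1\}$ has the same span in $M$ as in $C_\lambda$, and this span differs from $R_1$ in finitely many edges. Its complement is a cocircuit of $M$ which meets $P_0$ in an infinite set. So $M$ is not tame.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Clearly (i) implies (ii). To see that (iii) implies (i), let $(P,P')$ be a base packing and $(R,R')$ a base covering of $(M,N)$. Then
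\[
P'\setminus R'\subseteq R\setminus P\qquad\text{and}\qquad P\setminus R\subseteq R'\setminus P'.
\]
By (iii) the set $R\setminus P$ is finite. Applying Fact~\ref{fact:base} in $N$ and in $M$, we get
\[
|R\setminus P|\geq|P'\setminus R'|=|R'\setminus P'|\geq|P\setminus R|=|R\setminus P|.
\]
So both inclusions are equalities. In particular $R\setminus P\subseteq P'$ and $R'\setminus P'\subseteq P$. Hence $E=R\cup R'\subseteq P\cup P'$, and $(P,P')$ is a base partitioning.

It remains to show that (ii) fails if (iii) does. Let $B$ and $B_1$ be bases of $M$ with $B\not\sim B_1$. By Fact~\ref{fact:base}, there is a countably infinite set $S\subseteq B_1\setminus B$. Extend $S$ to a base $B'\subseteq B\cup S$. Again by Fact~\ref{fact:base}, there is a countably infinite set $T\subseteq B\setminus B'$. Put $Z:=E\setminus(B\cup S)$, so that $S$, $T$, $Z$ and $B\setminus T$ partition~$E$.

Let $C$ be a copy of $C_2$ on $S\cup T$ in which $T$ corresponds to the odd numbers and $S$ to the even numbers. By Lemma~\ref{lem:catalan}, $T$ is a base of $C$, and $S$ is independent of corank~$1$. Call a set $X\subseteq S\cup T$ \emph{complementary} if $E\setminus(X\cup Z)$ is a base of~$M$. Define a tail function on the subsets of $S\cup T$ by
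\[
f(X):=\begin{cases}1&\text{if }X\sim Y\text{ for some complementary base }Y\text{ of }C,\\ 0&\text{otherwise}.\end{cases}
\]
Let $N$ arise from $C_f$ by adding the edges in $Z$ as coloops and the edges in $B\setminus T$ as loops. By Lemma~\ref{lem:defects}, $N$ is $1$-nearly finitary.

Since $f\leq1$, the set $S\cup Z=E\setminus B$ is independent in $N$, so $(M,N)$ has a base covering. By Lemma~\ref{lem:defects}, the set $T\cup Z$ contains a base of~$N$. It is disjoint from $B'$, so $(M,N)$ has a base packing.

A base partitioning of $(M,N)$ would yield a complementary base $X$ of~$C_f$. If $f(X)=0$, then $X$ is a complementary base of $C$, contrary to the definition of~$f$. So $f(X)=1$. Then $X+e$ is a base of $C$ for some $e\notin X$, and $X\sim Y$ for some complementary base $Y$ of~$C$. Fact~\ref{fact:base}, applied to the bases $X+e$ and $Y$ of $C$, gives
\[
|Y\setminus X|=|X\setminus Y|+1.
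\]
Applied to the bases $E\setminus(X\cup Z)$ and $E\setminus(Y\cup Z)$ of $M$, it gives $|Y\setminus X|=|X\setminus Y|$. These numbers are finite, so we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Choose companions by Observation~\ref{obs:companion}. Then (a) follows from Lemma~\ref{lem:near}, and (b) follows from Lemma~\ref{lem:sharp}.

To see that the bound is best possible, recall that the finitary matroid $C_2$ has two bases with infinite symmetric difference. By Theorem~\ref{thm:dichotomy} there is a $1$-nearly finitary matroid $N$ such that $(C_2,N)$ lacks the Cantor-Bernstein property. Take $k$ copies of this pair on disjoint ground sets. Let $M_0$ be the direct sum of the copies of $C_2$, and $M_1$ the direct sum of the copies of~$N$. Then $M_0$ is finitary, $M_1$ is $k$-nearly finitary, and $(M_0,M_1)$ has a base packing and a base covering. Any pair of bases has error at least $1$ on each of the $k$ ground sets, and so has error at least~$k$.
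\end{proof}

Finiteness of the total error cannot be added to Theorem~\ref{thm:approx}(a). Indeed, take infinitely many disjoint copies of the pair $(C_2,N)$, and extend each matroid by loops to the union of the ground sets. The resulting family consists of $1$-nearly finitary matroids and has a base packing and a base covering, but all its families of bases have infinite error.

\section{A uniform counterexample}\label{sec:uniform}

A matroid is \emph{uniform} if $B-e+e'$ is a base whenever $B$ is a base, $e\in B$ and $e'\notin B$. The counterexample in~\cite[Theorem~5.1]{EGJKP} is uniform, and is constructed under the assumption that the reaping number is~$2^{\aleph_0}$. Lemma~\ref{lem:truncation} removes this assumption when it is combined with the following recent ZFC result.

\begin{thm}[\cite{OpenAI}]\label{thm:Q}
There is a uniform matroid $Q$ on a countably infinite set in which every base is infinite and the complement of every base is a base.
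\end{thm}

\begin{cor}
There is a countable uniform matroid $U$ such that $(U,U)$ has a base packing and a base covering but no base partitioning.
\end{cor}

\begin{proof}
In a uniform matroid, an independent set that is not a base remains independent when any one edge is added. Hence every set is independent or spanning, and a uniform matroid with infinite bases is slim.

Let $Q$ be as in Theorem~\ref{thm:Q}, with ground set~$E$. Apply Lemma~\ref{lem:truncation} to $Q$ and the constant function $1$, and let $Q^+$ be the dual of the resulting matroid. The bases of $Q^+$ are the sets obtained by adding one edge to a base of~$Q$. So $Q^+$ is uniform and slim.

Fix a base $B_0$ of $Q$, and call $X\subseteq E$ \emph{special} if $X\sim B_0$ or $X\sim E\setminus B_0$. Let $f$ be $0$ on the special sets and $2$ on all others, and put $U:=(Q^+)_f$. The bases of $U$ are obtained by adding one edge to a special base of $Q$, or by deleting one edge from a base of $Q$ that is not special. In particular, $U$ is uniform.

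The bases $B_0$ and $E\setminus B_0$ of $Q$ extend to a base covering of $(U,U)$. For a base packing, choose a set $X$ that splits both $B_0$ and $E\setminus B_0$ into two infinite parts. Some base $B$ of $Q$ contains $X$ or is contained in $X$, and such a base is not special. Thus $B$ and $E\setminus B$ each contain a base of~$U$.

Finally, suppose that $X$ and $E\setminus X$ are both bases of~$U$. Then both are special or neither is. In the first case both properly contain a base of $Q$, and in the second case both are properly contained in one. Either is impossible, because the bases of $Q$ form an antichain that is closed under complementation.
\end{proof}

\end{document}
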